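\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Sharp conditions for quenched large deviations of RWRE]{Sharp Integrability Conditions for Quenched Large Deviations\\ of Random Walk in a Random Environment}
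\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Consider an elliptic random walk with an arbitrary finite set of steps in a stationary and ergodic random environment on $\Z^d$. We determine how much integrability of the logarithms of the transition probabilities is needed for the quenched large deviation principle (LDP). When $d\geq2$, the LDP holds for the pair empirical measure and for the empirical process if these logarithms are in the Lorentz space $L^{d,1}$. It holds for the mean velocity if they are in $L^{d-1,1}$. Both conditions are optimal: every tail bound that fails to imply one of them admits a counterexample. When $d=1$, or when the environment is i.i.d.\ or has a finite range of dependence, the LDP holds at all levels with no integrability assumption.
\end{abstract}

\section{Introduction}

\subsection{The model}

Fix a finite set $\cR\subset\Z^d\setminus\{0\}$ of steps that generates $\Z^d$ as a group, and an integer $B$ with $|z|\leq B$ for $z\in\cR$. Here $|\cdot|$ is the Euclidean norm. An environment $\omega=(\omega_x)_{x\in\Z^d}$ assigns to each site a probability vector $\omega_x=(\pi(x,x+z))_{z\in\cR}$. The space $\Omega$ of environments is compact in the product topology. It carries the shifts $(T_x\omega)_y=\omega_{x+y}$ and a probability measure $\PP$, with expectation $\E$, which is stationary and ergodic under them. Random walk in a random environment (RWRE) is the Markov chain $(X_n)_{n\geq0}$ with transition probabilities $\pi$. Its quenched law and expectation, starting from the origin, are $P_0^\omega$ and $E_0^\omega$. Its steps are $Z_k:=X_k-X_{k-1}$.

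Let $\cS$ be the set of finite sums of elements of $\cR$, including $0$. We assume throughout that the walk is \emph{elliptic}: there is a subset $\cR_0\subset\cR$, with the same set $\cS$ of finite sums, such that $\pi(0,z)>0$ a.s.\ for $z\in\cR_0$. For instance, $\cR_0$ may be all of $\cR$, or it may be the set $U:=\{\pm e_1,\ldots,\pm e_d\}$ when $U\subset\cR$. We do not assume $\cS=\Z^d$, so directed and space-time walks are included. Put
\[W(\omega):=1+\max_{z\in\cR_0}|\log\pi(0,z)|.\]
For $p\geq1$, the Lorentz space $L^{p,1}$ is defined by
\[W\in L^{p,1}\quad\Longleftrightarrow\quad\int_0^\infty\PP(W>t)^{1/p}\,\dd t<\infty.\]
Thus $L^{1,1}=L^1$, and $L^{p+\alpha}\subset L^{p,1}\subset L^p$ for every $\alpha>0$.

\subsection{Previous results}

The quenched large deviation principle (LDP) for the mean velocity $X_n/n$ is due to Greven and den Hollander \cite{GdH} and to Comets, Gantert and Zeitouni \cite{CGZ} when $d=1$. In higher dimensions, Zerner \cite{Zerner} treats nestling i.i.d.\ environments with $W\in L^d$, and Varadhan \cite{Varadhan} treats ergodic environments with bounded $W$. Rosenbluth \cite{Rosenbluth} adapts the homogenization method of \cite{KRV} and relaxes boundedness to $W\in L^{d+\alpha}$.

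Our starting point is Theorem 1 of Yilmaz \cite{Yilmaz}. It gives the quenched LDP for the pair empirical measure of the environment Markov chain when $\cR=\cR_0$ is a punctured $\ell^1$ ball and $W\in L^{d+\alpha}$. Rassoul-Agha and Sepp\"al\"ainen \cite{RS} lift it to the process level, under the same moment condition, whenever $\cS=\Z^d$. Rassoul-Agha, Sepp\"al\"ainen and Yilmaz \cite{RSY} allow any finite $\cR$, as well as unbounded potentials, under a joint condition on moments and mixing (their class $\mathcal{L}$). They verify that condition for bounded $W$, for $W\in L^1$ when $d=1$, and for $W\in L^{d+\alpha}$ under independence or sufficiently fast mixing. Related shape theorems are in \cite{JNR}. Moment conditions have been removed in two neighboring models: simple random walk in an i.i.d.\ nonnegative potential \cite{Mourrat}, and simple random walk on percolation clusters \cite{BMO}.

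The exponent $d+\alpha$ enters \cite{Rosenbluth,Yilmaz,RS} through the uniform sublinearity of a cocycle. Boivin and Derriennic \cite{BD} show that $L^{d,1}$ is the optimal condition for such sublinearity. This suggests that $L^{d,1}$ suffices when $\cS=\Z^d$, but it leaves open whether the LDP itself can fail.

\subsection{Our results}

For $\ell\in\N\cup\{\infty\}$, let $\Omega_\ell:=\Omega\times\cR^\ell$, and give the space $M_1(\Omega_\ell)$ of probability measures the weak topology. Set
\[\eta_k:=(T_{X_k}\omega,Z_{k+1},\ldots,Z_{k+\ell})\qquad\mbox{and}\qquad\nu_n^\ell:=\frac1n\sum_{k=0}^{n-1}\delta_{\eta_k}.\]
Then $\nu_n^1$ is the pair empirical measure and $\nu_n^\infty$ is the empirical process.

For finite $\ell$, let $\cM_\ell$ be the set of $\mu\in M_1(\Omega_\ell)$ whose $\Omega$-marginal is absolutely continuous with respect to $\PP$, and under which $(\omega,z_1,\ldots,z_{\ell-1})$ and $(T_{z_1}\omega,z_2,\ldots,z_\ell)$ have the same law. For $\eta=(\omega,z_1,\ldots,z_\ell)$, put $x_k=z_1+\cdots+z_k$ and $\bar\pi(\eta):=\pi(x_{\ell-1},x_\ell)$. Let $q_\mu(\eta)$ be the $\mu$-conditional probability of $z_\ell$ given the other coordinates. Define
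\[\fI_\ell(\mu):=\int\log\frac{q_\mu}{\bar\pi}\,\dd\mu\quad\mbox{if }\mu\in\cM_\ell,\qquad\fI_\ell(\mu):=\infty\quad\mbox{otherwise.}\]
Its conjugate is $\fI_\ell^*(f):=\sup_\mu\{\int f\,\dd\mu-\fI_\ell(\mu)\}$ for continuous $f$, and $\fI_\ell^{**}$ is its biconjugate. In the setting of \cite{Yilmaz}, $\fI_1^{**}$ is the rate function of that paper (see Remark \ref{samerate}).

\begin{theorem}\label{main}
Suppose that at least one of the following holds:
\begin{enumerate}
\item[(i)] $W\in L^{d,1}$;
\item[(ii)] $d=1$;
\item[(iii)] $\PP$ has a finite range of dependence.
\end{enumerate}
Then, for $\PP$-a.e.\ $\omega$ and every $\ell\in\N$, the laws $P_0^\omega(\nu_n^\ell\in\cdot)$ satisfy the LDP with the good convex rate function $\fI_\ell^{**}$. The laws $P_0^\omega(\nu_n^\infty\in\cdot)$ satisfy the LDP with rate function $\mu\mapsto\sup_\ell\fI_\ell^{**}(\mu|_{\Omega_\ell})$.
\end{theorem}

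No moment of $W$ is assumed in (ii) or (iii). In each of the three cases, contraction gives the LDP for the mean velocity with rate function
\begin{equation}\label{levelone}
I(\xi):=\inf\Big\{\fI_1^{**}(\mu):\int z_1\,\dd\mu=\xi\Big\}.
\end{equation}
For the velocity, the exponent in (i) can be lowered by one.

\begin{theorem}\label{velocity}
If $d\geq2$ and $W\in L^{d-1,1}$, then for $\PP$-a.e.\ $\omega$ the laws $P_0^\omega(X_n/n\in\cdot)$ satisfy the LDP with the good convex rate function $I$.
\end{theorem}

In the plane, a first moment therefore suffices. Our last theorem shows that neither Lorentz condition can be replaced by a weaker condition on the tail of $W$.

\begin{theorem}\label{sharp}
Let $d\geq2$ and $p\in\{d-1,d\}$. Let $\beta:[0,\infty)\to[0,1]$ be nonincreasing, with $\int_0^\infty\beta(t)^{1/p}\,\dd t=\infty$. There is a stationary and ergodic elliptic environment with $\cR=\cR_0=U$ such that $\PP(W>t)\leq\beta(t)$ for all large $t$ and, for $\PP$-a.e.\ $\omega$:
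\begin{enumerate}
\item[(a)] if $p=d$, the laws $P_0^\omega(\nu_n^1\in\cdot)$ do not satisfy the LDP with any rate function;
\item[(b)] if $p=d-1$, the laws $P_0^\omega(X_n/n\in\cdot)$ do not satisfy the LDP with any rate function.
\end{enumerate}
\end{theorem}

Take $p=d$ and $\beta(t)=(t\log t)^{-d}$ for large $t$. Then $W\in L^d$, so Theorem 1 of \cite{Yilmaz} is false with $\alpha=0$ in every dimension $d\geq2$. By Theorem \ref{velocity}, the velocity satisfies the LDP in that same example.

The proofs use neither the minimax theorem nor cocycles. In Section \ref{lowersec}, we build elements of $\cM_\ell$ by concatenating paths, and we prove the lower bound. In Section \ref{p2psec}, the same construction bounds the weight of paths that end at typical sites. It remains to deal with atypical endpoints, which is done in Section \ref{lorentzsec} under the Lorentz conditions and in Section \ref{nomomentsec} without moments. Section \ref{countersec} contains the counterexamples.

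Several techniques come from earlier work. The lower bound is the usual change of measure, with the ergodicity argument of Kozlov \cite{Kozlov} as in \cite{Yilmaz,RS}. The passage from rational directions to all directions is standard in shape theorems \cite{Zerner,Mourrat}. Lemma \ref{cone} is a directed form of the maximal function estimate for Sobolev functions \cite{Hajlasz}, and Lemma \ref{escape} is a directed form of the estimate behind \cite{BD}. Bella and Sch\"affner \cite{BS} gain one dimension by selecting good spheres in the random conductance model. The hierarchy of defects in Lemma \ref{multiscale} follows an idea of G\'acs \cite{Gacs}.

\section{Stationary measures and the lower bound}\label{lowersec}

\subsection{Preliminaries}

A path $\gamma=(x_0,\ldots,x_m)$ has steps $z_k=x_k-x_{k-1}\in\cR$, probability $\pi(\gamma):=\prod_k\pi(x_{k-1},x_k)$, and \emph{cost} $m-\log\pi(\gamma)$. Let $\sigma(x,y)$ be the least cost of a path from $x$ to $y$. It satisfies the triangle inequality, it is a.s.\ finite exactly when $y-x\in\cS$, and $\sigma(x,x+z)\leq W(T_x\omega)$ for $z\in\cR_0$. For bounded $f$ on $\Omega_\ell$, write
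\[f(\gamma):=\sum_{k=0}^{m-\ell}f(T_{x_k}\omega,z_{k+1},\ldots,z_{k+\ell}).\]
The closed ball of center $x$ and radius $r$ is $\Delta(x,r)$.

Let $\cK$ be the closed convex cone generated by $\cR$. There is a $w_0$ such that
\begin{equation}\label{semigroup}
(w_0+\cK)\cap\Z^d\subset\cS.
\end{equation}
Indeed, every point of $\cK$ is within distance $B|\cR|$ of $\cS$. Write each lattice vector $u$ with $|u|\leq B|\cR|$ as $s_u-s_u'$ with $s_u,s_u'\in\cS$, and take $w_0=\sum_us_u'$.

For an event $A$ of positive probability, put $\PP_A:=\PP(\cdot\,|A)$ and $\cA:=\{x:T_x\omega\in A\}$. The event $\{\cA\cap(-\cS)\neq\emptyset\}$ contains $A$ and is mapped into itself by each $T_z$, $z\in\cR$. By ergodicity it has probability one. So a.s.\ $\cA$ meets $x-\cS$ for every $x$.

For $v\neq0$ and $\omega\in A$, let $N_1<N_2<\cdots$ be the integers $k\geq1$ with $kv\in\cA$. We use the following standard facts (see \cite{Krengel}). The induced map $\omega\mapsto T_{N_1v}\omega$ preserves $\PP_A$, and it is ergodic if $A$ lies in one ergodic component of $T_v$. Kac's formula gives
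\begin{equation}\label{kac}
\int_A\sum_{k=0}^{N_1-1}g(T_{kv}\omega)\,\dd\PP\leq\E g\qquad\mbox{for }g\geq0.
\end{equation}
In particular, $N_1$ is integrable and $N_j/j$ converges a.s.\ to a finite positive limit.

\begin{definition}
A pair $(A,v)$ with $\PP(A)>0$ and $v\in\cS\setminus\{0\}$ is \emph{passable} if $\sigma(0,N_1v)$ is integrable on $A$.
\end{definition}

If $W\in L^1$, then every such pair is passable by (\ref{kac}). In the rest of this section and in Section \ref{p2psec}, we assume only
\begin{enumerate}
\item[(H)] Either $\cS=\Z^d$, or there is a passable pair $(A,v)$ with $v\in\inte\cK$.
\end{enumerate}
In the second case, (\ref{semigroup}) shows that a.s., for all sites $x$ and $y$, there are $x_0\in\cA$ and $j\geq1$ with
\begin{equation}\label{sandwich}
\sigma(x_0,x)<\infty\qquad\mbox{and}\qquad\sigma\big(y,x_0+N_j(T_{x_0}\omega)v\big)<\infty.
\end{equation}

\subsection{Stationary measures built from paths}

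Fix $\ell\in\N$. For $\mu\in\cM_\ell$,
\begin{equation}\label{DV}
\fI_\ell(\mu)=\sup\Big\{\int g\,\dd\mu:\ g\mbox{ bounded and measurable},\ \sum_{z_\ell}\bar\pi\,\ee^g\leq1\Big\}.
\end{equation}
One inequality is Jensen's. For the other, truncate $q_\mu/\bar\pi$ to $[1/N,N]$, divide by $1+1/N$, take the logarithm, and let $N\to\infty$. By (\ref{DV}), $\fI_\ell$ is convex, also with respect to countable mixtures.

Call $(A,Y)$ a \emph{transfer} if $\PP(A)>0$, $Y:A\to\Z^d$ is measurable, and $S\omega:=T_{Y(\omega)}\omega$ maps $A$ into $A$ and preserves $\PP_A$. Examples are $Y=0$ and $Y=N_jv$.

\begin{lemma}\label{concat}
Let $(A,Y)$ be a transfer, and let $m:A\to\N$ satisfy $\bar m:=\E_Am<\infty$. Let $Q^\omega$ be a probability measure, measurable in $\omega$, on the $m(\omega)$-step paths from $0$ to $Y(\omega)$. Put $H(\omega):=\sum_\gamma Q^\omega(\gamma)\log(Q^\omega(\gamma)/\pi(\gamma))$. Then there is a $\mu\in\cM_\ell$ such that
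\[\bar m\,\fI_\ell(\mu)\leq\E_AH\qquad\mbox{and}\qquad\bar m\int f\,\dd\mu\geq\E_A\sum_\gamma Q^\omega(\gamma)f(\gamma)-\ell\|f\|_\infty\]
for every bounded measurable $f$. The last term can be omitted if $f\geq0$.
\end{lemma}

\begin{proof}
Sample $\omega$ from $\PP_A$. Given $\omega$, sample independent paths $\gamma_j$ from $Q^{S^j\omega}$, $j\geq0$, and concatenate their steps into an infinite path $X$. Write $\mathbf{E}$ for expectation in this construction. The sequence $(S^j\omega,\gamma_j)_{j\geq0}$ is stationary. At the times $t_j:=\sum_{i<j}m(S^i\omega)$, we have $T_{X_{t_j}}\omega=S^j\omega$. Define $\mu$ by
\[\bar m\int f\,\dd\mu:=\mathbf{E}\sum_{k=0}^{t_1-1}f(\eta_k).\]
The inequalities for $f$ are immediate. Each $T_{X_k}\omega$ is one of countably many shifts of $\omega$, so the $\Omega$-marginal of $\mu$ is absolutely continuous. If $f=\varphi(T_{z_1}\omega,z_2,\ldots,z_\ell)-\varphi(\omega,z_1,\ldots,z_{\ell-1})$, the sum telescopes. Its mean is then zero because $\eta_{t_1}$ and $\eta_0$ have the same law. Hence $\mu\in\cM_\ell$.

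Let $g$ be as in (\ref{DV}). Successive conditioning gives $E_0^\omega[\ee^{g(X_0,\ldots,X_t)}]\leq1$ for every $t$. Given $\omega$, the time $t_j$ is deterministic, and the law of $(X_0,\ldots,X_{t_j})$ has entropy $\sum_{i<j}H(S^i\omega)$ relative to its law under $P_0^\omega$. The entropy inequality and stationarity give
\[j\bar m\int g\,\dd\mu-\ell\|g\|_\infty\leq\mathbf{E}\,g(X_0,\ldots,X_{t_j})\leq j\,\E_AH.\]
Divide by $j$, let $j\to\infty$, and use (\ref{DV}).
\end{proof}

Let $P^{(\ell)}$ be the law of $\eta_0$ under $\PP(\dd\omega)P_0^\omega$.

\begin{lemma}\label{reference}
There is a $\mu^\circ$ with $\fI_\ell(\mu^\circ)<\infty$ and $P^{(\ell)}\ll\mu^\circ$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{concat} countably many times, with point masses $Q^\omega$. Let $c$ range over the finite paths from $0$ with at least $\ell$ steps, and let $t,j\in\N$.

If $\cS=\Z^d$, take $c$ to be a loop. Use the transfer $(\{\pi(c)\geq1/t\},0)$, when this event has positive probability, and the path $c$. Otherwise, use the transfer $(A,N_jv)$ provided by (H). Choose the path $c$ if $\pi(c)\geq1/t$ and $c$ ends at $N_jv$, and choose a cheapest path from $0$ to $N_jv$ if not.

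In all cases the chosen path has integrable cost. We obtain measures $\mu_1,\mu_2,\ldots$ with $\fI_\ell(\mu_i)<\infty$. Let $\mu^\circ$ be their mixture with weights proportional to $2^{-i}/(1+\fI_\ell(\mu_i))$.

For a.e.\ $\omega$, each $\ell$-step path from $0$ of positive probability is part of a path $x_0+c$, where $c$ is chosen in the environment $T_{x_0}\omega$ in one of these constructions. In the first case, this is because the path can be closed into a loop. In the second, it follows from (\ref{sandwich}). Apply the last assertion of Lemma \ref{concat} to the indicator of a $\mu^\circ$-null set. There are countably many choices, and $\PP$ is stationary, so that set is $P^{(\ell)}$-null.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{lower}
For $\PP$-a.e.\ $\omega$ and every open $O\subset M_1(\Omega_\ell)$,
\[\liminf_{n\to\infty}\frac1n\log P_0^\omega(\nu_n^\ell\in O)\geq-\inf_O\fI_\ell^{**}.\]
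\end{proposition}

\begin{proof}
Since $\fI_\ell$ is convex, nonnegative and somewhere finite, $\fI_\ell^{**}$ is its lower semicontinuous regularization. So the two functions have the same infimum over $O$. The topology has a countable base, so we may fix $O$ and $\mu\in O$ with $\fI_\ell(\mu)<\infty$. Replacing $\mu$ by $(1-t)\mu+t\mu^\circ$ with small $t$, we may assume $P^{(\ell)}\ll\mu$. Finite entropy forces the last step to have positive probability $\mu$-a.s. By the definition of $\cM_\ell$, the same holds for every step. Thus $\mu$ and $P^{(\ell)}$ are equivalent.

Start $(\eta_k)$ from $\mu$ and generate each new step with $q_\mu$. This is a stationary Markov chain, and we claim that it is ergodic. Suppose $\one_E(\eta_0)=\one_E(\eta_1)$ a.s. By the equivalence, for a.e.\ $\omega$, the function $\one_E$ is constant along the $\ell$-step windows of every path of positive probability, wherever it starts. Since $\cS-\cS=\Z^d$, any two such paths can be continued by steps in $\cR_0$ to a common site, and then by the same $\ell$ steps. Hence $\one_E$ agrees a.s.\ with a shift-invariant function of $\omega$, and so it is constant.

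Let $\hat P^\omega$ be the law of the chain given $\omega$. Let $D_n$ be its density with respect to $P_0^\omega$ on the first $n+\ell-1$ steps. Then $D_n$ is $\prod_{k<n}(q_\mu/\bar\pi)(\eta_k)$ times a finite positive factor that does not depend on $n$. By the ergodic theorem, for a.e.\ $\omega$, we have $\nu_n^\ell\to\mu$ and $n^{-1}\log D_n\to\fI_\ell(\mu)$, $\hat P^\omega$-a.s. For every $\epsilon>0$,
\[P_0^\omega(\nu_n^\ell\in O)\geq\ee^{-n(\fI_\ell(\mu)+\epsilon)}\,\hat P^\omega\big(\nu_n^\ell\in O,\ D_n\leq\ee^{n(\fI_\ell(\mu)+\epsilon)}\big),\]
and the last probability tends to one.
\end{proof}

\begin{remark}\label{samerate}
The entropy in \cite{Yilmaz} is $\fI_1$, redefined to be infinite unless $q_\mu(\cdot,z)>0$ $\PP$-a.s.\ for each $z\in U$. When $U\subset\cR_0$, mixing with $\mu^\circ$ enforces this positivity. The two entropies therefore have the same biconjugate.
\end{remark}

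\subsection{Reduction of the upper bound}\label{reduction}

For continuous $f$ on $\Omega_\ell$, define
\[G_m(x,y):=\sum_\gamma\pi(\gamma)\ee^{f(\gamma)},\]
where the sum is over the $m$-step paths from $x$ to $y$. We call the summand the \emph{weight} of $\gamma$. Note that $E_0^\omega[\exp(n\int f\,\dd\nu_n^\ell)]=\sum_yG_{n+\ell-1}(0,y)$.

To prove Theorem \ref{main}, it suffices to verify (H) and to show that
\begin{equation}\label{goal}
\fI_\ell^*(f)=0\quad\Longrightarrow\quad\limsup_{n\to\infty}\frac1n\log\sum_yG_n(0,y)\leq0\quad\PP\mbox{-a.s.}
\end{equation}
Indeed, $\fI_\ell^*$ is finite by Lemma \ref{reference}. After adding a constant to $f$, (\ref{goal}) bounds the upper logarithmic moment generating function by $\fI_\ell^*(f)$. By separability, this bound holds a.s.\ for all $f$ at once. The LDP upper bound with $\fI_\ell^{**}$ then holds on compact sets \cite[Theorem 4.5.3]{DZ}, and $M_1(\Omega_\ell)$ is compact. The case $\ell=\infty$ follows from the Dawson--G\"artner theorem \cite[Theorem 4.6.1]{DZ}.

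For Theorem \ref{velocity}, it suffices to prove (\ref{goal}) when $\ell=1$ and $f=\langle\theta,z_1\rangle-\kappa$. Indeed, the function $I$ in (\ref{levelone}) is convex, it is lower semicontinuous by compactness, and $I^*(\theta)=\fI_1^*(\langle\theta,z_1\rangle)$. So the same argument gives the upper bound with $I^{**}=I$. The lower bound follows from Proposition \ref{lower}.

\section{Point-to-point weights}\label{p2psec}

Fix $\ell$ and $f$ with $\fI_\ell^*(f)=0$. Put $b:=\ell\|f\|_\infty$, $C_f:=\max(1,\|f\|_\infty)$, and
\[a(x,y):=b-\log\sup_{m\geq0}G_m(x,y).\]
Concatenated paths satisfy $|f(\gamma\gamma')-f(\gamma)-f(\gamma')|\leq b$. Hence, when $y-x$ and $u-y$ are in $\cS$,
\begin{equation}\label{triangle}
a(x,u)\leq a(x,y)+a(y,u)\qquad\mbox{and}\qquad a(x,y)\leq b+C_f\sigma(x,y).
\end{equation}

\begin{lemma}\label{mean}
The following hold.
\begin{enumerate}
\item[(a)] Almost surely, $G_m(x,x)\leq\ee^b$ for all $m$ and $x$.
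\item[(b)] Let $(A,Y)$ be a transfer with $Y\neq0$ and $\E_A\sigma(0,Y)<\infty$. Then $a(0,Y)$ is integrable on $A$, and $\E_Aa(0,Y)\geq0$.
\item[(c)] Almost surely, $a(x,y)>-\infty$ for all $x$ and $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(A,Y)$ be a transfer, and let $m\geq1$ and $\log G_m(0,Y)$ be integrable on $A$. Apply Lemma \ref{concat} with $Q^\omega(\gamma)=\pi(\gamma)\ee^{f(\gamma)}/G_m(0,Y)$. For this choice, $H=\sum_\gamma Q^\omega(\gamma)f(\gamma)-\log G_m(0,Y)$. Therefore
\begin{equation}\label{key}
\E_A\log G_m(0,Y)\leq b+\bar m\Big(\int f\,\dd\mu-\fI_\ell(\mu)\Big)\leq b.
\end{equation}

For (a), take $m$ constant, $Y=0$ and $A=\{G_m(0,0)>\ee^b\}$. Then (\ref{key}) rules out $\PP(A)>0$.

For (b), let $m_L$ be the first maximizer of $G_m(0,Y)$ over $1\leq m\leq\max(L,\sigma(0,Y))$. Then $m_L$ is integrable, and $-C_f\sigma(0,Y)\leq\log G_{m_L}(0,Y)\leq m_L\|f\|_\infty$. Apply (\ref{key}), let $L\to\infty$, and use monotone convergence.

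For (c), suppose $a(x,y)=-\infty$. If $\cS=\Z^d$, then (\ref{triangle}) gives $a(x,x)=-\infty$, contrary to (a). Otherwise, (\ref{sandwich}) gives $a(x_0,x_0+N_jv)=-\infty$, contrary to (b).
\end{proof}

Given a pair $(A,v)$, choose $x_0\in\cA\cap(-\cS)$ and define its \emph{return sites}
\[u_j:=x_0+N_j(T_{x_0}\omega)v\in\cA.\]
Almost surely, $u_j/j$ converges to a positive multiple of $v$.

\begin{lemma}\label{ray}
If $(A,v)$ is passable, then $\liminf_ja(0,u_j)/j\geq0$ a.s.
\end{lemma}

\begin{proof}
On $A$, the sequence $a_j:=a(0,N_jv)$ is integrable and subadditive under the induced map. By Kingman's theorem \cite{Krengel}, $a_j/j$ converges a.s.\ to an invariant limit. The integral of this limit over an invariant set $A'\subset A$ is $\inf_jj^{-1}\int_{A'}a_j\,\dd\PP$. This is nonnegative by Lemma \ref{mean}(b), applied to $(A',N_jv)$. So the limit is nonnegative. Apply this in the environment $T_{x_0}\omega$, and use $a(0,u_j)\geq a(x_0,u_j)-a(x_0,0)$.
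\end{proof}

\begin{definition}
A set $\cV\subset\Z^d$ is \emph{controlled} in the environment $\omega$ if
\[\inf_{y\in\cV}\{a(0,y)+\epsilon|y|\}>-\infty\qquad\mbox{for every }\epsilon>0.\]
\end{definition}

By Lemma \ref{mean}(c), finite sets are a.s.\ controlled. The next lemma provides large controlled sets.

\begin{lemma}\label{control}
Let $A$ be an event, $M<\infty$, and $\cC\subset\cK\setminus\{0\}$ a nonempty open cone. Suppose that a.s.
\begin{equation}\label{lipschitz}
\sigma(x,y)\leq M|y-x|\qquad\mbox{whenever }x,y\in\cA,\ \ y-x\in\cC,\ \ |y-x|\geq M.
\end{equation}
Suppose also that, for each nonzero $v\in\cS\cap\inte\cK$, there is a passable pair $(A',kv)$ with $A'\subset A$ and $k\in\N$. Then $\cA$ is a.s.\ controlled.
\end{lemma}

\begin{proof}
We have $a(0,y)=\infty$ for $y\notin\cS$. So it suffices to show that $\liminf_ia(0,y_i)/|y_i|\geq0$ whenever $y_i\in\cA\cap\cS$, $|y_i|\to\infty$ and $y_i/|y_i|\to\xi\in\cK$.

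Let $\epsilon>0$. The open set $\xi+\{\zeta\in\cC:|\zeta|<\epsilon\}$ lies in $\cK$. It therefore contains a point $tv$ with $t>0$ and $0\neq v\in\cS\cap\inte\cK$. Choose return sites of $(A',kv)$ with $u_{j_i}/|y_i|\to tv$. Then $j_i=O(|y_i|)$. For large $i$, (\ref{lipschitz}) gives $\sigma(y_i,u_{j_i})\leq M\epsilon|y_i|$. By (\ref{triangle}) and Lemma \ref{ray},
\[a(0,y_i)\geq a(0,u_{j_i})-b-C_fM\epsilon|y_i|\geq-C_fM\epsilon|y_i|-o(|y_i|).\]
Only countably many directions $v$ are involved, and $\epsilon$ is arbitrary.
\end{proof}

Finally, a path cannot gain weight by staying in a small set, however atypical that set is.

\begin{lemma}\label{lastexit}
The following holds for a.e.\ $\omega$. Let $\cV\ni0$ be controlled, and let $s_n=o(n)$. Consider the $n$-step paths from $0$ that visit at most $s_n$ distinct sites after their last visit to $\cV$. Their total weight is at most $\ee^{o(n)}$.
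\end{lemma}

\begin{proof}
Take a path of $m\leq n$ steps from a given site that visits at most $s_n+1$ sites. Cut it at its last visit to the starting site, take one step, and repeat. This decomposes it into $j\leq s_n$ single steps and $j+1$ possibly empty loops. The single steps can be placed in $\binom mj$ ways. By Lemma \ref{mean}(a), the loops of a given length at a given site have total weight at most $\ee^b$. The single steps from a given site also have total weight at most $\ee^b$. There are $2j$ junctions, each contributing a factor of at most $\ee^b$. So these paths have total weight at most
\[\sum_{j\leq s_n}\binom nj\ee^{(4j+1)b}=\ee^{o(n)}.\]
Now split each path in the statement at its last visit to $\cV$, say at time $k$ and site $y$. There are polynomially many pairs $(k,y)$. Uniformly over them, $G_k(0,y)\leq\ee^{b-a(0,y)}\leq\ee^{o(n)}$.
\end{proof}

\section{Upper bounds under Lorentz conditions}\label{lorentzsec}

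In this section $W\in L^1$, so (H) holds. For a function $\Psi$ on $\Omega$ and a set $E$, write $\Psi[E]:=\sum_{u\in E\cap\Z^d}\Psi(T_u\omega)$. Constants $C$ may change from line to line, but they do not depend on $\omega$, $n$, $r$ or $\epsilon$.

\subsection{Averaging over paths}

Fix linearly independent $z^1,\ldots,z^d\in\cR_0$. For $J\subset\{1,\ldots,d\}$ with $|J|=p$, define the cubes
\[Q_r^J(x):=\Big\{x+\sum_{j\in J}n_jz^j:0\leq n_j<r\Big\},\qquad\tilde Q_r^J(x):=\Big\{x+\sum_{j\in J}n_jz^j:r\leq n_j<2r\Big\},\]
where the $n_j$ are integers. We omit $J$ when it is fixed.

Let $u$ and $u'$ be independent and uniform on two such cubes of side at least $r$, both contained in a cube $Q$ with the same $J$. Suppose that $u'-u$ always has nonnegative coordinates. Then
\begin{equation}\label{twocubes}
\mbox{the mean of }\sigma(u,u')\mbox{ is at most }p\,r^{1-p}\,W[Q].
\end{equation}
To see this, go from $u$ to $u'$ by adjusting one coordinate at a time. The $j$th leg lies on a line of $Q$ parallel to $z^j$. It costs at most the sum of $W$ over that line, and any given line is used with probability at most $r^{1-p}$.

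For $r=2^k$, apply (\ref{twocubes}) along the chain $\{x\},\tilde Q_1(x),\tilde Q_2(x),\tilde Q_4(x),\ldots,\tilde Q_r(x)$. This gives
\begin{equation}\label{chain}
r^{-p}\sum_{u\in\tilde Q_r(x)}\sigma(x,u)\leq C\sum_{i=0}^k2^{i(1-p)}\,W[Q_{2^{i+1}}(x)].
\end{equation}
The same estimate, with reflected cubes, holds for paths that end at $x$.

\begin{lemma}\label{cone}
For every $\delta\in(0,1)$, there is an event $A$ with $\PP(A)>1-\delta$ such that $\cA$ is a.s.\ controlled.
\end{lemma}

\begin{proof}
Take $p=d$. Let $W^*(x)$ be the supremum of the averages of $W(T_u\omega)$ over balls centered at $x$. It is a.s.\ finite by the multiparameter ergodic theorem \cite{Krengel}. Let $A=\{W^*(0)\leq K\}$ with $K$ large, and let
\[\cC=\Big\{\sum_jt_jz^j:0<\max_jt_j<2\min_jt_j\Big\}.\]
All pairs are passable, so by Lemma \ref{control} we need only check (\ref{lipschitz}).

The image of $\cS$ in the finite group $\Z^d/\sum_j\Z z^j$ is the whole group. Choose a finite set $F\subset\cS$ of representatives. Let $x,y\in\cA$, with $y-x\in\cC$ and $|y-x|$ large enough. Then $y=x'+\sum_jn_jz^j$, where $x'\in x+F$ and $4\leq\min n_j\leq\max n_j\leq3\min n_j$. Let $r$ be the power of two with $4r\leq\min n_j<8r$.

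Travel from $x$ to $x'$, then to a uniform point of $\tilde Q_r(x')$, then to an independent uniform point of $y-\tilde Q_r(0)$, and then to $y$. The first part costs at most $CW^*(x)$. By (\ref{chain}) and (\ref{twocubes}), the second and third parts have mean cost at most $CrW^*(x)$. By the reflected form of (\ref{chain}), the last has mean cost at most $CrW^*(y)$. Hence $\sigma(x,y)\leq CK|y-x|$.
\end{proof}

\begin{lemma}\label{escape}
Let $1\leq p\leq d$, $W\in L^{p,1}$ and $\lambda\geq1$. There are an integrable $\Psi\geq1$, an a.s.\ controlled set $\cA$, and a constant $C$ with the following property. Almost surely, whenever $|J|=p$, $r$ is a power of two, and
\[\Psi[Q^J_{2r}(x)]\leq\lambda r^p\,\E\Psi,\]
there is a $u\in Q^J_{2r}(x)\cap\cA$ with $\sigma(x,u)\leq Cr$.
\end{lemma}

\begin{proof}
We first find an integrable $\Psi_0\geq1$ such that
\begin{equation}\label{linear}
r^{-p}\sum_{u\in\tilde Q_r(x)}\sigma(x,u)\leq r^{1-p}\,\Psi_0[Q_{2r}(x)].
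\end{equation}
If $p=1$, take $\Psi_0=W$. Let $p\geq2$. Put $q_j:=\PP(W>2^j)$, so that $\sum_{j\geq0}2^jq_j^{1/p}<\infty$. Indices with $q_j=0$ are omitted below. Let $n_j$ be the number of $u\in Q_{2r}(x)$ with $W(T_u\omega)>2^j$. We have
\[W\leq1+\sum_j2^j\one_{W>2^j}\qquad\mbox{and}\qquad\sum_{i\geq0}2^{i(1-p)}\min(n_j,2^{(i+1)p})\leq Cn_j^{1/p}.\]
So the right side of (\ref{chain}) is at most $C(r+\sum_j2^jn_j^{1/p})$. Since $s^{1/p}\leq1+s$, we also have $n_j^{1/p}\leq rq_j^{1/p}(1+n_j/(q_jr^p))$. Thus (\ref{linear}) holds with the integrable function
\[\Psi_0:=C\Big(1+\sum_j2^jq_j^{1/p}\big(1+q_j^{-1}\one_{W>2^j}\big)\Big).\]

Put $t:=\lambda(\E\Psi_0+1)$. Take $A$ from Lemma \ref{cone} with $\delta=1/(3t)$, and let $\Psi:=\Psi_0+3t\one_{A^c}$. The assumed bound on $\Psi$ then gives $\Psi[Q_{2r}(x)]\leq tr^p$. Among the $r^p$ sites of $\tilde Q_r(x)$, at most a third lie outside $\cA$. By (\ref{linear}), at most a third have $\sigma(x,u)>3tr$. Any remaining site will do.
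\end{proof}

\subsection{Proofs of Theorem \ref{main}(i) and Theorem \ref{velocity}}

Given $\epsilon\in(0,1)$, let $r$ be the power of two in $[\epsilon n,2\epsilon n)$. For integrable $\Psi\geq1$, the multiparameter ergodic theorem says that a.s.\ the measures $n^{-d}\sum_x\Psi(T_x\omega)\delta_{x/n}$ converge vaguely to $\E\Psi$ times Lebesgue measure. So for each $c\geq1$ there is a $C_0$, depending only on $c$ and $d$, such that a.s.
\begin{equation}\label{balls}
\Psi[\Delta(y,cr)]\leq C_0r^d\,\E\Psi\qquad\mbox{for all large }n\mbox{ and all }|y|\leq Bn.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Take $c=2dB$, and apply Lemma \ref{escape} with $p=d$ and $\lambda=C_0$. For large $n$ and each $|y|\leq Bn$, it provides $u\in\cA$ with $|u|\leq Cn$ and $\sigma(y,u)\leq Cr$. Since $\cA$ is controlled, (\ref{triangle}) gives $a(0,y)\geq-C\epsilon n$ for all large $n$, uniformly in $y$. Hence $\sum_yG_n(0,y)\leq(2Bn+1)^d\ee^{b+C\epsilon n}$. Letting $\epsilon\to0$ proves (\ref{goal}).
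\end{proof}

For the velocity, we control only a shell around the endpoint. The walk must enter that shell before time $n$, and it must leave through it afterwards. One of these two visits gives the bound.

\begin{proof}[Proof of Theorem \ref{velocity}]
Let $f=\langle\theta,z_1\rangle-\kappa$ with $\fI_1^*(f)=0$, so that
\[G_m(0,u)=\ee^{\langle\theta,u\rangle-\kappa m}P_0^\omega(X_m=u).\]
Choose integer-valued linear forms $\phi_1,\ldots,\phi_d$ on $\Z^d$ with $\phi_i(z^j)\neq0$ if and only if $i=j$. Put $\|x\|:=\max_i|\phi_i(x)|$ and $B':=\max_{z\in\cR}\|z\|$. Let $\Lambda(y):=\{x:\|x-y\|\leq4B'r\}$. Choose $c$ with $\Lambda(y)\subset\Delta(y,cr)$, and apply Lemma \ref{escape} with $p=d-1$ and $\lambda=2dB'C_0$.

Let $n$ be large and $|y|\leq Bn$. Call an integer $t\in[r,2r)$ \emph{good} if
\[\Psi\big[\{x\in\Lambda(y):|\phi_i(x-y)|=t\mbox{ for some }i\}\big]\leq\lambda r^{d-1}\E\Psi.\]
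Each $x$ is counted for at most $d$ values of $t$. By (\ref{balls}), at most $r/(2B')$ values are not good. Hence $[r,2r)$ contains $B'$ consecutive good values $s,\ldots,s+B'-1$. Let
\[\Sigma:=\{u:s\leq\|u-y\|<s+B'\}.\]
A path cannot pass between the inside and the outside of this shell without visiting it.

If $u\in\Sigma$, then $|\phi_i(u-y)|$ is good for some $i$. With $J=\{j:j\neq i\}$, the cube $Q^J_{2r}(u)$ lies in $\Lambda(y)$, and $\phi_i$ is constant on it. So Lemma \ref{escape} applies at $u$. As in the previous proof, $a(0,u)\geq-C\epsilon n$. Since $|u-y|\leq C\epsilon n$, we obtain
\begin{equation}\label{shell}
P_0^\omega(X_m=u)\leq\ee^{\kappa m-\langle\theta,y\rangle+C\epsilon n}\qquad\mbox{for all }u\in\Sigma\mbox{ and all }m\geq0.
\end{equation}

Suppose first that $\kappa\geq0$. If $\|y\|<2r$, then trivially $G_n(0,y)\leq\ee^{C\epsilon n}$. Otherwise, on $\{X_n=y\}$ the walk visits $\Sigma$ at some time $m\leq n$. Summing (\ref{shell}) over $m\leq n$ and $u\in\Sigma$ gives $G_n(0,y)\leq(n+1)|\Sigma|\ee^{C\epsilon n}$.

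Now suppose that $\kappa<0$. By ellipticity, the walk leaves every finite set a.s. So on $\{X_n=y\}$ it a.s.\ visits $\Sigma$ at some time $m\geq n$. Summing (\ref{shell}) over these times gives $G_n(0,y)\leq(1-\ee^\kappa)^{-1}|\Sigma|\ee^{C\epsilon n}$.

In both cases, sum over $y$ and let $\epsilon\to0$ to obtain (\ref{goal}).
\end{proof}

\section{Upper bounds without moment conditions}\label{nomomentsec}

\subsection{Walks on $\Z$}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
After a reflection, either $\cS=\Z$ or $\cR\subset\N$. Fix $R\geq1$ such that $\cS$ contains all integers $x\geq R$, and put $v:=2R+B$. For large $M$, the event
\[\{\sigma(-x,0)\leq M\mbox{ and }\sigma(0,x)\leq M\mbox{ for }R\leq x\leq R+B\}\]
has positive probability. Since $T_1$ is ergodic, $T_v$ has finitely many ergodic components. Intersect the event with one of them to get an event $A$ of positive probability. Let $u_j$ be the return sites of $(A,v)$.

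Suppose that $(A,v)$ is not passable. Fix $i_0$ with $u_{i_0}>R+B$. A path from $0$ that reaches $[u_j+R,\infty)$ passes the levels $u_i-R-B$ and $u_i+R$, for $i_0\leq i\leq j$, in increasing order. At its first passage over $u_i+R$, it is at a site that can be reached from $u_i$ at cost at most $M$. From the site of its first passage over $u_{i+1}-R-B$, one can reach $u_{i+1}$ at cost at most $M$. So the path costs at least
\[\sum_{i=i_0}^{j-1}\big(\sigma(u_i,u_{i+1})-2M\big).\]
The induced map is ergodic and $\sigma(0,N_1v)$ has infinite mean, so this sum is superlinear in $j$. As $u_j/j$ converges,
\begin{equation}\label{superlinear}
\lim_{s\to\infty}\frac1s\inf_{y\geq s}\sigma(0,y)=\infty\qquad\mbox{a.s.}
\end{equation}
This is impossible if $\cR\subset\N$, because the most likely $n$-step path then ends in $[n,\infty)$ and costs at most $n(1+\log|\cR|)$. Thus (H) holds in all cases.

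Fix $f$ as in (\ref{goal}). We build a controlled set $\cV$, starting with $[-B,B]\cap\Z$.

If $(A,v)$ is passable, add the windows $[u_j-R-B,u_j-R]\cap\Z$ to $\cV$. Their union is controlled, by Lemma \ref{ray} and (\ref{triangle}). No path can jump over a window, and the gaps between consecutive windows in $[0,Bn]$ have length $o(n)$.

If $(A,v)$ is not passable, add nothing. By (\ref{superlinear}), there is a sequence $s_n=o(n)$ such that every path from $0$ that reaches $[s_n,\infty)$ costs at least $n(1+\|f\|_\infty+\log|\cR|)$. The $n$-step paths that do so have total weight at most $1$, and we discard them.

If $\cS=\Z$, treat the negative half-line in the same way. After its last visit to $\cV$, every remaining $n$-step path is confined to an interval of length $o(n)$. Lemma \ref{lastexit} gives (\ref{goal}).
\end{proof}

\subsection{Finite range of dependence}

Let $d\geq2$, and suppose that the environments on any two sets at distance greater than $R$ are independent.

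\begin{lemma}\label{multiscale}
Let $e\in\inte\cK$ be a unit vector. There are an open cone $\cC\subset\cK\setminus\{0\}$ containing $e$, an event $A$ with $\PP(A)>1/2$, and an $M<\infty$ such that (\ref{lipschitz}) holds. Moreover, a.s., every path in $\Delta(0,Bn)$ that avoids $\cA$ visits at most $n^{o(1)}$ distinct sites, uniformly as $n\to\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: Scales and defects.} Choose $\alpha\in(0,1/10)$ with $\Delta(e,2\alpha)\subset\inte\cK$. Let $\cC$ consist of the nonzero $y$ such that $y/|y|$ is at distance less than $\alpha$ from $e$. By (\ref{semigroup}), there is an $h\geq1$ such that every lattice vector within distance $d$ of $t\Delta(e,2\alpha)$, for some $t\in[h,2h]$, lies in $\cS$. Write each of these finitely many vectors as a sum of at most $K$ elements of $\cR_0$, where $K\geq1$. Put $L_0:=R+d+BK$ and $L_k:=L_0\lambda^{k^2}$, where $\lambda$ is so large that
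\begin{equation}\label{slopes}
400\sum_{k\geq0}L_k/L_{k+1}\leq\alpha.
\end{equation}
In particular, $L_{k+1}\geq4000L_k$. For a large constant $M_0$, define
\[\cD_0:=\{x:W(T_x\omega)>M_0\},\qquad\cD_{k+1}:=\big\{x\in\Z^d:\diam\big(\cD_k\cap\Delta(x,L_{k+1})\big)>5L_k\big\}.\]
The event $\{x\in\cD_k\}$ depends only on the environment in $\Delta(x,2L_k)$. So $p_k:=\PP(0\in\cD_k)$ satisfies $p_{k+1}\leq(3L_{k+1})^{2d}p_k^2$. Since $\sum_k2^{-k}\log L_{k+1}<\infty$, we get $p_k\leq(Cp_0)^{2^k}$, with $C$ independent of $M_0$. Choose $M_0$ so that $p_k\leq\exp(-2^k)$ for all $k$ and $\sum_k(3L_{k+1})^dp_k<1/2$. Then
\[A:=\{\dist(0,\cD_k)>L_{k+1}/10\mbox{ for all }k\geq0\}\]
has probability greater than $1/2$.

\emph{Step 2: Avoiding the defects.} Let $x,y\in\cA$, with $y-x\in\cC$ and $D:=|y-x|\geq h$. Let $u=(y-x)/D$, and let $u^\perp$ be a unit vector orthogonal to $u$. We construct curves
\[\Gamma_k(t)=x+tu+\psi_k(t)u^\perp,\qquad0\leq t\leq D,\]
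from $x$ to $y$. They will satisfy $\dist(\Gamma_k,\cD_k)>L_k$, and $\psi_k$ will have Lipschitz constant at most $400\sum_{j\geq k}L_j/L_{j+1}\leq\alpha$. For large $k$, we can take $\psi_k=0$ because $x\in\cA$. We proceed by downward induction.

Write $\Gamma=\Gamma_{k+1}$, $L=L_k$, $L'=L_{k+1}$ and $w=L'/20$. Let $I=\{t:\dist(\Gamma(t),\cD_k)\leq L\}$. The lattice site nearest to any point of $\Gamma$ is not in $\cD_{k+1}$. Hence
\begin{equation}\label{island}
\cD_k\cap\Delta(\Gamma(t_0),L'/2)\subset\Delta(\Gamma(t_0),6L)\qquad\mbox{for }t_0\in I.
\end{equation}
Choose a maximal subset $I'\subset I$ whose points are more than $2w$ apart. Each $t\in I$ is within $2w$ of some $t_0\in I'$, and then (\ref{island}) gives $|t-t_0|\leq7L<w$. Since $x,y\in\cA$, we also have $I'\subset(w,D-w)$. Define
\[\psi_k(t):=\psi_{k+1}(t)+\sum_{t_0\in I'}20L\big(1-|t-t_0|/w\big)^+.\]
The summands have disjoint supports and vanish at $0$ and $D$. They increase the Lipschitz constant by at most $400L/L'$. Off their supports the curve is unchanged, and it is more than $L$ away from $\cD_k$.

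Let $|t-t_0|\leq w$ with $t_0\in I'$. Then $|\Gamma_k(t)-\Gamma(t_0)|>7L$. Indeed, if $|t-t_0|>7L$, this is clear from the component along $u$. Otherwise, the component along $u^\perp$ is at least $20L(1-7L/w)-7\alpha L>7L$. Also, $|\Gamma_k(t)-\Gamma(t_0)|\leq2w+20L<L'/2-L$. By (\ref{island}), $\dist(\Gamma_k(t),\cD_k)>L$. This completes the induction.

Divide $[0,D]$ into intervals with lengths in $[h,2h]$, and round the corresponding points of $\Gamma_0$ to the lattice. The increment of $\Gamma_0$ over an interval of length $t$ lies in $t\Delta(e,2\alpha)$. So consecutive rounded points are joined by at most $K$ steps from $\cR_0$. The resulting path stays within $L_0$ of $\Gamma_0$, and so it avoids $\cD_0$. Therefore $\sigma(x,y)\leq M_0KD$, which proves (\ref{lipschitz}).

\emph{Step 3: Paths that avoid $\cA$.} Say that a path has \emph{rank} $k$ if its endpoints are at least $L_k$ apart and, for every $j\geq k$, it is more than $L_{j+1}/10$ away from $\cD_j$. A path of rank $0$ lies in $\cA$.

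We claim that a path of rank $k+1$ contains a subpath of rank $k$. Keep the notation $L$, $L'$. Let $x$ be the first site of the path, and let $x'$ be its first site with $|x'-x|\geq L'/2$. Consider the two subpaths that start at $x$ and at $x'$, each stopped on first reaching distance $L$ from its start. Each stays within $2L$ of its start. If both came within $L'/10$ of $\cD_k$, then $\cD_k\cap\Delta(x,L')$ would have diameter at least $L'/2-4L-L'/5>5L$. This contradicts $x\notin\cD_{k+1}$ and proves the claim.

Let $k_n:=\lceil2\log_2\log n\rceil$. The probability that $\cD_j$ meets $\Delta(0,Bn+L_{j+1})$ for some $j\geq k_n$ is at most
\[\sum_{j\geq k_n}(3Bn+3L_{j+1})^d\exp(-2^j)\leq Cn^d\ee^{-(\log n)^2/2},\]
which is summable in $n$. So a.s., for large $n$, any path in $\Delta(0,Bn)$ whose endpoints are at least $L_{k_n}$ apart has rank $k_n$, and therefore meets $\cA$. Since $L_{k_n}=n^{o(1)}$, the lemma follows.
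\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By (ii), we may assume $d\geq2$. Fix one unit vector $e\in\inte\cK$, and take $A$, $\cC$, $M$ from Lemma \ref{multiscale}. For nonzero $v\in\cS\cap\inte\cK$, let $A_v$ and $M_v$ be given by the same lemma for the direction $v/|v|$. Then $A':=A\cap A_v$ has positive probability.

Choose $k$ with $k|v|\geq M_v$. The first return time $N_1$ of the pair $(A',kv)$ satisfies $\sigma(0,N_1kv)\leq M_vk|v|N_1$ on $A'$. So this pair is passable by (\ref{kac}). In particular, (H) holds, and $\cA$ is a.s.\ controlled by Lemma \ref{control}. Lemma \ref{lastexit} with $\cV=\cA\cup\{0\}$, together with the last assertion of Lemma \ref{multiscale}, gives (\ref{goal}).
\end{proof}

\section{Counterexamples}\label{countersec}

We now prove Theorem \ref{sharp}. The environment is built from a random depth function $h\geq0$, and the walk is reluctant to decrease its depth. A suitable functional $f$ rewards the walk as it goes deeper. Along a sparse sequence of scales $L_k$, there is a path of length $O(L_k)$ from the origin that collects a reward of order $L_k$. Between these scales, there is no such path. For $p=d-1$, the path runs along a straight tube. For $p=d$, it is folded into a small funnel.

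Put $M:=18(d+2)\log(2d)$, and write $\nabla_zh(x):=h(x+z)-h(x)$. Note that $\beta$ is everywhere positive.

\subsection{One scale}

Let $L_0=1$. Given $L_{k-1}$, we choose $L=L_k\geq L_{k-1}^6$ to be a sufficiently large multiple of $2L_{k-1}$. Define
\[R(t):=\frac{2^{-k}}{10}\,\beta(3Mt)^{1/p}.\]
Since $\int_0^\infty R=\infty$, there is a $T$, independent of $L$, with $\int_0^TR=1$. Let
\[\Phi(u):=\int_0^T(R(t)-u)^+\,\dd t\qquad\mbox{and}\qquad\varphi(r):=\lfloor L\Phi(r/L)\rfloor,\quad r=0,1,2,\ldots.\]
Then $\varphi$ is nonincreasing, $\varphi(0)=L$, and $\varphi(r)=0$ for $r\geq LR(0)$. The function $\Phi$ is $T$-Lipschitz, and it is $t$-Lipschitz on $[R(t),\infty)$. Hence $\varphi(r)-\varphi(r+1)>t+1$ only if $t<T$ and $r<LR(t)$.

In this section, $\|x\|$ is the $\ell^\infty$ distance from the vector of the last $p$ coordinates of $x$ to the set $(L/2,\ldots,L/2)+L\Z^p$. The \emph{axes} are the lines on which $x_i\in L/2+L\Z$ for all $i\geq2$. Take $L\geq1/R(T)$. Then, for $t\geq0$, the sites where $x\mapsto\varphi(\|x\|)$ has an increment of absolute value greater than $t+1$ have density at most
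\begin{equation}\label{density}
(5R(t))^p\leq2^{-k-1}\beta(3Mt).
\end{equation}
We now define an $L\Z^d$-periodic function $h_k:\Z^d\to\{0,\ldots,L\}$.

\emph{The case $p=d-1$.} Put $h_k(x):=\min\{\dist(x_1,L\Z),\varphi(\|x\|)\}$. This function is $1$-Lipschitz in $x_1$. It vanishes when $x_1\in L\Z$, and it equals $\dist(x_1,L\Z)$ on the axes.

\emph{The case $p=d$.} Let $r_0$ and $r_1$ be the largest integers with $\varphi(r_0)\geq L/2$ and $\varphi(r_1)\geq L/4$. For large $L$, we have $r_0>T+1$ and $\varphi(r_0)-\varphi(r_1)\geq L/5$. Start from the function $\varphi(\max(\|x\|,r_0))$, and modify it on a \emph{zigzag} in each period, as follows.

Use coordinates relative to the center $(L/2,\ldots,L/2)$. The zigzag starts at $r_1e_1$. For $r=r_1,r_1-1,\ldots,r_0+1$, it makes $\varphi(r-1)-\varphi(r)$ steps in one of the directions $\pm e_2$, followed by one step $-e_1$. The direction is $e_2$ if the current second coordinate is at most $0$, and $-e_2$ otherwise. The second coordinate thus stays in $[-T-1,T+1]$, so $\|x\|=r$ at the sites of the zigzag with first coordinate $r$. Give these sites the successive values $\varphi(r),\varphi(r)+1,\ldots,\varphi(r-1)$. This defines $h_k$.

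The zigzag has at most $L$ steps. Along it, $h_k\geq L/4$, and $h_k$ increases by $0$ or $1$ at each step, with a total increase of at least $L/5$. The modification raises values by at most $T+1$, so all increments of $h_k$ are at most $2T+2$ in absolute value. Every site has a neighbor where $h_k$ is at least as large. For a site of the zigzag other than the last, take its successor. For any other site, take a neighbor closer to the center, or any neighbor if the site is the center.

In both cases, $h_k(x)=0$ unless $\|x\|<2^{-k}L/10$. Moreover, for large $L$ and all $t\geq0$,
\begin{equation}\label{tail}
\mbox{the set }\Big\{x:\max_{z\in U}|\nabla_zh_k(x)|>t+1\Big\}\mbox{ has density at most }2^{-k}\beta(3Mt).
\end{equation}
For $p=d-1$, this follows from (\ref{density}). For $p=d$, we must also count the zigzags and their neighbors. They matter only when $t<2T+1$, and their density is at most $(2d+1)(L+1)L^{-d}$. Since $d\geq2$, this is less than $2^{-k-1}\beta(3M(2T+1))$ for large $L$.

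\subsection{The environment}

Sample $(\vartheta_k)_{k\geq1}$ from Haar measure on the inverse limit of the groups $(\Z/L_k\Z)^d$. Translation by $\Z^d$ is ergodic on this compact group because the image of $\Z^d$ is dense. If $L_k$ is large enough, the probability that $h_k(\cdot+\vartheta_k)$ is nonzero somewhere in $\Delta(0,L_k^{1/2})$ is at most $2^{-k}$. So a.s.
\begin{equation}\label{clear}
h_k(\cdot+\vartheta_k)=0\mbox{ on }\Delta(0,L_k^{1/2})\mbox{ for all large }k.
\end{equation}
Thus $h(x):=\max_kh_k(x+\vartheta_k)$ is a finite, stationary and ergodic field. For $z=(z_1,\ldots,z_d)\in U$, define
\[\pi(x,x+z):=\frac{\ee^{-Mc(x,z)}}{S(x)},\qquad c(x,z):=\begin{cases}(z_1-\nabla_zh(x))^+&\mbox{if }p=d-1,\\(-\nabla_zh(x))^+&\mbox{if }p=d,\end{cases}\]
where $S(x)$ is the normalizing constant. At every site, $c(x,z)=0$ for some $z$. If $p=d-1$, take $z=-e_1$ and use that $h$ is $1$-Lipschitz in $x_1$. If $p=d$, use that $h$, like each $h_k$, has no strict local maximum. Hence $1\leq S(x)\leq2d$, and
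\[W\leq M\Big(2+\max_{z\in U}|\nabla_zh(0)|\Big).\]
An increment of $h$ is bounded in absolute value by the supremum of the corresponding increments of the shifted $h_k$. Summing (\ref{tail}) over $k$ gives $\PP(W>3Mt)\leq\beta(3Mt)$ for $t\geq2$. This is the required tail bound.

\subsection{Failure of the large deviation principle}

If $p=d-1$, put $f(\omega,z):=Mz_1$ and $w(z):=z_1$. If $p=d$, put $f(\omega,z):=M\chi(\pi(z,0))$ and $w(z):=1$. Here $\chi$ is continuous, equals $1$ on $[0,\ee^{-M}]$, and equals $0$ on $[1/(2d),1]$. In the second case, a.s.\ $f(\omega,z)=M\one_{\nabla_zh(0)\geq1}$. In both cases $f$ is continuous, and
\begin{equation}\label{identity}
\log\pi(x,x+z)+f(T_x\omega,z)=M\min\{w(z),\nabla_zh(x)\}-\log S(x).
\end{equation}
Let $\Lambda_n:=n^{-1}\log E_0^\omega[\exp(n\int f\,\dd\nu_n^1)]$. If the LDP in question held, $\Lambda_n$ would converge by Varadhan's lemma \cite[Theorem 4.3.1]{DZ}. We show that a.s.
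\begin{equation}\label{oscillation}
\liminf_{n\to\infty}\Lambda_n\leq\log(2d)\qquad\mbox{and}\qquad\limsup_{n\to\infty}\Lambda_n\geq2\log(2d).
\end{equation}

By (\ref{identity}), an $n$-step path from $0$ to $y$ has weight at most $\ee^{Mh(y)}$. There are $(2d)^n$ paths. For $n=\lfloor L_k^{1/2}\rfloor$ and large $k$, (\ref{clear}) gives $h\leq L_{k-1}=o(n)$ on $\Delta(0,n)$. This proves the first inequality.

For the second, let $k$ be large and $L=L_k$. We find a path from the origin with $n\leq(d+2)L$ steps along which
\begin{equation}\label{reward}
\sum\min\{w(z),\nabla_zh(x)\}\geq L/6.
\end{equation}
Then $n\geq L/6$, and (\ref{identity}) gives
\[\Lambda_n\geq\frac{M}{6(d+2)}-\log(2d)=2\log(2d).\]
By (\ref{clear}), the scales above $k$ vanish along any such path. We describe the path in the coordinates $x+\vartheta_k$, in which $h=\max_{j\leq k}h_j$.

If $p=d-1$, move in direction $e_1$ until $x_1\in L\Z$. On this hyperplane $h=0$. Move within it to the nearest axis, and then make $L/2$ steps in direction $e_1$. At every step, the minimum in (\ref{reward}) equals $\nabla_zh$. So the sum telescopes, and it is at least $L/2$ minus the value of $h$ at the starting site. This proves (\ref{reward}) for large $k$.

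If $p=d$, the path has five parts. We use that $h_1,\ldots,h_{k-1}$ vanish whenever some coordinate lies in $L_{k-1}\Z$.
\begin{enumerate}
\item Make fewer than $L_{k-1}$ steps in direction $e_2$ to reach $x_2\in L_{k-1}\Z$. Here $h_k=0$ by (\ref{clear}), so this part contributes at least $-L_{k-1}^2$.
\item Move parallel to $e_1$ to the nearest hyperplane $x_1\in L\Z$. This does not decrease $\|x\|$, so $h=0$ throughout.
\item Move within that hyperplane, where $h=0$, to the nearest axis.
\item Follow the axis in direction $-e_1$ to the start of a zigzag. Since $L/2\in L_{k-1}\Z$, we have $h=h_k$ here, and it is nondecreasing.
\item Follow the zigzag. On it $h_k\geq L/4\geq L_{k-1}$, so $h=h_k$, and this part contributes at least $L/5$.
\end{enumerate}
The path has at most $(d+2)L$ steps, and its total contribution is at least $L/5-L_{k-1}^2\geq L/6$. This proves (\ref{oscillation}) and completes the proof of Theorem \ref{sharp}.\qed

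\end{document}
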